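\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\bm}{\mathbf m}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

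\begin{document}
\title[Smoothing Point Singularities]{Smoothing Point Singularities of Rank-Two Reflexive Sheaves on Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen proved that the local third Chern class of rank-two torsion-free sheaves with point singularities on a threefold is conserved in families. We prove the converse. For an arbitrary rank-two reflexive sheaf on a ball, every numerical type of deformation allowed by this conservation law and by semicontinuity is realized. In particular, a reflexive point singularity is the double dual of a limit of vector bundles, degenerating only at that point, if and only if its local third Chern class is even. We deduce that, in any rank, a finite-energy Hermitian--Yang--Mills connection with point singularities on a ball in $\C^3$ is a limit of smooth ones if and only if its bundle is topologically trivial around each singular point.
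\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which point singularities of rank-two reflexive sheaves on a complex threefold come from limits of vector bundles. The main theorem of Chen's paper \cite{Chen26b} shows that the sum of the local third Chern classes
$$
c_3(\Fcal,x)=\ell\bigl(\sExt^1(\Fcal,\Ocal),x\bigr)-2\ell(\Fcal^{**}/\Fcal,x)
$$
is constant in a family of rank-two torsion-free sheaves with isolated singularities. We strengthen this necessary condition to a necessary and sufficient one, with no hypothesis on the singularities of the reflexive sheaf being deformed.

Two lines of earlier work lead to the problem.

\begin{enumerate}
\item The first is algebraic. The length of $\sExt^1(\Fcal,\Ocal)$ appears as a third Chern class in Hartshorne's work on reflexive sheaves \cite{Hartshorne}. If rank-two bundles degenerate to a sheaf $\Ccal$ with a point singularity, then this length for $\Ccal^{**}$ is twice the length of $\Ccal^{**}/\Ccal$. This was proved by Chen \cite{Chen26a}, after a related result of Perrin for reduced limits \cite{Perrin}. So a reflexive singularity with odd $c_3$ is never the double dual of such a limit.

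In the other direction, \cite{Chen26a} constructs smoothings for an explicit class of singularities and for a class of cones over stable bundles on $\PP^2$ with $c_1=0$. It also classifies the smoothable sheaves with $\ell(\Ccal^{**}/\Ccal)=1$. For the cone over a bundle which is trivial on a line, a smoothing can also be obtained from Donaldson's theorem \cite{Don84}, which extends such a bundle to $\PP^3$. As far as we know, these special constructions are all that was available. We show that every even singularity can be smoothed.

\item The second is analytic. Isolated singular points are one of the difficulties in compactifying moduli spaces of Hermitian--Yang--Mills (HYM) connections on threefolds, and one wants to know which of them occur as limits of smooth connections. Chen identifies the parity of $c_3$ with the topological type of the bundle on a small sphere \cite{Chen26b}, and constructs degenerations of smooth HYM connections with point singularities \cite{Chen26a}. We show that on a ball there is no obstruction other than the topological one.
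\end{enumerate}

The rest of the paper has two parts.

In Section \ref{S2}, we prove the classification, Theorem \ref{main}. Slicing the ball by planes turns a reflexive sheaf into a holomorphic disc in the Uhlenbeck space of framed instantons. That space has a symplectic resolution, and this forces all components of a suitable space of discs to have the same dimension. On a component whose general sheaf has two singular points, these points collide in codimension at most three. Singularities more complicated than $(y_1,y_2,y_3^l)$ occur only in codimension at least four. So some collision is of this elementary kind, and there a pair of singular points can be cancelled. The theorem follows by induction.

Some of the tools are borrowed. Spaces of holomorphic discs in singular varieties were studied by Koll\'ar and N\'emethi \cite{KN}, and finite-dimensional models of arc spaces are due to Grinberg--Kazhdan \cite{GK} and Drinfeld \cite{Drinfeld}. Computing a codimension by the vanishing order of a Jacobian is the mechanism of the motivic change of variables formula \cite{DL}. Finding collisions by intersecting a fiber product with the diagonal goes back at least to Gaffney and Lazarsfeld \cite{GL}.

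In Section \ref{S3}, we approximate a given singular HYM connection by smooth ones, Theorem \ref{HYM}. We solve Donaldson's Dirichlet problem \cite{Don92} on the fibers of a smoothing and compare the solutions with explicit background metrics, in the spirit of \cite{Li}.

\subsection*{Notations and conventions}
\begin{itemize}
\item $B\subset\C^3$ is a ball. The parameter disc $\Delta\ni0$ may be shrunk at any time. A \emph{family} is a coherent sheaf $\Ecal$ on $B\times\Delta$, flat over $\Delta$, with fibers $\Ecal_t$. Length is denoted by $\ell$, and $c_3(\Fcal)$ is the sum of the numbers $c_3(\Fcal,x)$.

\item We have $c_3(\Fcal,x)=c_3(\Fcal^{**},x)-2\ell(\Fcal^{**}/\Fcal,x)$. If $\Fcal$ is reflexive and singular at $x$, then $c_3(\Fcal,x)\geq1$.

\item A rank-two reflexive sheaf on a threefold is locally the cokernel of an injective map $\Phi:\Ocal^a\to\Ocal^{a+2}$, called a \emph{presentation}. On any complex manifold, such a cokernel is reflexive if it is locally free outside codimension three. A reflexive sheaf on $B\times\Delta$ is flat over $\Delta$ and has torsion-free fibers.

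\item A singular point is \emph{curvilinear of length $l$} if, in some local coordinates, it has the presentation $(y_1,y_2,y_3^l)^T$. Then $c_3=l$. It is \emph{simple} if $l=1$.

\item A subset of a manifold has \emph{dimension at most $b$} if it is covered by countably many holomorphic images of manifolds of dimension at most $b$. By Sard's theorem it then contains no submanifold of larger dimension.
\end{itemize}

\section{The converse to deformation invariance}\label{S2}

\subsection{Main results}
We use the following two results of Chen.

\begin{thm}[{\cite[Theorems 2.3 and 3.5]{Chen26b}}]\label{chen}
\leavevmode
\begin{enumerate}
\item Suppose the fibers of a family on a ball are torsion-free of rank two and have finitely many singular points, all in the concentric ball of half the radius. Then $c_3(\Ecal_t)$ does not depend on $t$.
\item A rank-two torsion-free sheaf is topologically trivial on a small sphere around an isolated singular point $x$ if and only if $c_3(\Fcal,x)$ is even.
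\end{enumerate}
\end{thm}

Fix a rank-two reflexive sheaf $\Fcal$ on a neighborhood of $\overline B$, locally free along $\partial B$. Let $x_1,\dots,x_r$ be its singular points in $B$, and put $c_i=c_3(\Fcal,x_i)$. Choose disjoint balls $B_i\Subset B$ centered at the $x_i$.

\begin{defi}
A \emph{point deformation} of $\Fcal$ is a family $\Ecal$ on $B\times\Delta$ with torsion-free fibers such that:
\begin{itemize}
\item the central fiber $\Ccal$ is locally free away from the $x_i$, and $\Ccal^{**}\cong\Fcal|_B$;
\item each $\Ecal_t$ has finitely many singular points, all in $\bigcup_i\frac12B_i$.
\end{itemize}
It has \emph{type} $(j_i,q_i,m_i)_{1\le i\le r}$ if, for all small $t\neq0$,
$$
j_i=\ell(\Ccal^{**}/\Ccal,x_i),\qquad
q_i=\ell\bigl((\Ecal_t^{**}/\Ecal_t)|_{B_i}\bigr),\qquad
m_i=c_3(\Ecal_t^{**}|_{B_i}).
$$
\end{defi}

\begin{thm}\label{main}
Let $j_i,q_i,m_i$ be nonnegative integers. Then $\Fcal$ has a point deformation of type $(j_i,q_i,m_i)_i$ if and only if
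\begin{equation}\label{cond}
q_i\le j_i\quad\text{and}\quad m_i-2q_i=c_i-2j_i\qquad\text{for all }i.
\end{equation}
The deformation can be chosen so that, for $t\ne0$, all singular points of $\Ecal_t^{**}$ are simple.
\end{thm}

The necessity of the equation in \eqref{cond} is Theorem \ref{chen}(1). The new assertion is existence. Taking $q_i=m_i=0$ and using Theorem \ref{chen}(2), we obtain a complete smoothing criterion.

\begin{cor}\label{smooth}
The following are equivalent.
\begin{enumerate}
\item $\Fcal$ has a point deformation with $\Ecal_t$ locally free for all $t\neq0$.
\item Every $c_3(\Fcal,x_i)$ is even.
\item $\Fcal$ is topologically trivial on a small sphere around every $x_i$.
\end{enumerate}
\end{cor}

\begin{rmk}
\begin{enumerate}
\item For the cone over a rank-two bundle $\underline\Fcal$ on $\PP^2$, the parity of $c_3$ is that of $c_1(\underline\Fcal)c_2(\underline\Fcal)$ by \cite[Corollary 3.8]{Chen26b}. So the cone can be smoothed in the sense of Corollary \ref{smooth} exactly when this product is even. No stability is needed, and $c_1$ may be odd.

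\item The sheaf presented by a regular sequence $(f_1,f_2,f_3)$ can be smoothed in this sense exactly when $\Ocal/(f_1,f_2,f_3)$ has even length.

\item The subsheaf $\Ccal\subset\Fcal$ cannot be prescribed in advance; compare the classification of the minimal case in \cite{Chen26a}. Let $\mathfrak m$ be the ideal of the origin, and let $\Gcal$ be the quotient of $\mathfrak m\oplus\Ocal^2$ by the section $(y_1,y_2,y_3^2)$. Then $c_3(\Gcal)=0$. The minimal resolution of $\Gcal$ has the form $0\to\Ocal\to\Ocal^3\to\Ocal^4$, with first map $(y_1,y_2,y_3)^T$. In a family the resolution lifts and its first map keeps a zero, at which $\sExt^2(\Ecal_t,\Ocal)\ne0$. So $\Gcal$ is not even a limit of reflexive sheaves.
\end{enumerate}
\end{rmk}

Theorem \ref{main} is trivial for $r=0$, so we assume $r\geq1$ in the rest of this section.

\subsection{Reflexive sheaves as discs}
Write the coordinates of $\C^3$ as $(s,z)$, with $z=(z_1,z_2)\in\C^2=\PP^2\setminus\ell_\infty$. Let $M$ be the moduli space of rank-two torsion-free sheaves on $\PP^2$ with $c_2=k\geq1$, locally free near $\ell_\infty$ and equipped with a trivialization on $\ell_\infty$. Put $n=4k$. We need three standard facts. For the first two, see \cite[Chapters 2 and 3]{Nak} and \cite[Section 2]{NY}.

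\smallskip
(M1) $M$ is a smooth fine moduli space of dimension $n$, and its tangent space at $E$ is $\Ext^1(E,E(-\ell_\infty))$. It is holomorphic symplectic, so it carries a nowhere vanishing holomorphic $n$-form $\Omega$. An \emph{ADHM datum} on a $k$-dimensional space $V$ consists of $T_1,T_2\in\operatorname{End}V$, $\mathsf i:\C^2\to V$ and $\mathsf j:V\to\C^2$ with $[T_1,T_2]+\mathsf i\mathsf j=0$. It is \emph{stable} if the image of $\mathsf i$ generates $V$ under $T_1,T_2$. The space $M$ is the quotient of the stable data by $GL(V)$. On $M\times\C^2$, the universal sheaf $\Ucal$ is the middle cohomology of
\begin{equation}\label{monad}
V\xrightarrow{\ \alpha\ }V\oplus V\oplus\C^2\xrightarrow{\ \beta\ }V,
\end{equation}
where $\alpha=(T_1-z_1,\,T_2-z_2,\,\mathsf j)^T$ and $\beta=(z_2-T_2,\,T_1-z_1,\,\mathsf i)$.

\smallskip
(M2) Let $M_0$ be the reduced affine quotient of the space of all data. Its points are pairs consisting of a framed bundle and an effective $0$-cycle on $\C^2$, of total charge $k$. The corresponding closed orbit is the direct sum of the datum of the bundle and the one-dimensional data $(p_1,p_2,0,0)$, for $p$ in the cycle. The map $\pi:M\to M_0$, $E\mapsto(E^{**},[E^{**}/E])$, is projective and surjective. It is an isomorphism over the open set $M^\circ$ of bundles, which we regard as a subset of both spaces.

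\smallskip
(M3) Near a pair whose cycle is a single point of multiplicity one, $M_0$ is analytically isomorphic to $\C^{n-2}\times(\C^2/\pm1)$, and $M^\circ$ corresponds to the smooth locus. This is the local description of quiver varieties \cite[Corollary 4.10]{CB}, \cite[Theorem 3.3]{BS}. Here the local quiver has two vertices of dimension one, joined by two edges, together with loops.

\smallskip
Since $\Ucal$ is a flat family of torsion-free sheaves on a surface, it locally has presentations $\Phi$, and these remain presentations after any base change on $M$. For a sheaf with presentation $\Phi$, the sheaf $\sExt^1$ from it to itself is the sheaf of $(a+2)\times a$ matrices modulo those of the form $X\Phi+\Phi X'$. It therefore commutes with base change. Moreover, for every $E\in M$ the map
\begin{equation}\label{KS}
T_EM\longrightarrow\bigoplus_p\Ext^1(E_p,E_p),\qquad v\mapsto[\partial_v\Phi],
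\end{equation}
is surjective. Indeed, by the local-to-global sequence its cokernel embeds in $H^2(\mathcal End(E)(-1))$. As $E$ is trivial on $\ell_\infty$, this group injects into $H^2(\mathcal End(E)(j))$ for every $j\geq0$, so it vanishes.

Let $\gamma$ be a holomorphic map from a disc $D$, or from $\C$, to $M_0$, whose image meets $M^\circ$. Since $\pi$ is projective, $\gamma$ has a unique lift $\tilde\gamma$ to $M$. Let $\Fcal_\gamma$ be the pullback of $\Ucal$ to $D\times\C^2$ under this lift. Its singular points are the points $(s,p)$ with $p$ in the cycle of $\gamma(s)$. They are isolated, so $\Fcal_\gamma$ is reflexive.

\begin{lem}\label{compactify}
For some $k\geq1$ there is an algebraic map $\gamma_0:\C\to M_0$, with image meeting $M^\circ$, such that $\Fcal_{\gamma_0}|_B\cong\Fcal|_B$ and $\Fcal_{\gamma_0}$ is locally free along $\partial B$.
\end{lem}

\begin{proof}
On a slightly larger ball, $\Fcal$ is generated by finitely many sections. The sheaf of relations is locally free, hence free by Grauert's theorem. So $\Fcal$ has a presentation $\Phi$ on this ball. After adding a trivial summand we may assume that $a=2b$ is even.

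Let $\mathfrak a\subset\C[s,z]$ be a product of powers of the ideals of the $x_i$ which annihilates $\sExt^1(\Fcal,\Ocal)=\operatorname{coker}\Phi^T$. Let $f_\mu$ be generators of $\mathfrak a$. By Cartan's Theorem B there are holomorphic matrices $\Psi_\mu$ with $\Psi_\mu\Phi=f_\mu\id$. Hence
$$
\Phi+\sum_\mu f_\mu\Xi_\mu=\Bigl(\id+\sum_\mu\Xi_\mu\Psi_\mu\Bigr)\Phi
$$
has the same cokernel as $\Phi$ near $\overline B$ whenever the holomorphic matrices $\Xi_\mu$ are small on $\overline B$. All the changes below are of this form.

Write $\Phi$ as a polynomial matrix plus $\sum f_\mu\Xi'_\mu$, and replace each $\Xi'_\mu$ by a Taylor polynomial of high degree. This gives a polynomial matrix $\Phi_1$. Choose monic polynomials $h_1(z_1),h_2(z_2)\in\mathfrak a$ of the same degree $d_0$, larger than the degrees of $\Phi_1$ and the $f_\mu$. Let $\Theta$ be block diagonal with two $(b+1)\times b$ blocks, each having $h_1$ on the diagonal, $h_2$ just below it, and zeros elsewhere. Put
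$$
\Phi_2=\Phi_1+\epsilon\Theta+\sum_\mu f_\mu C_\mu,
$$
where $\epsilon\ne0$ is small and the $C_\mu$ are small general constant matrices. At a point $x\notin\{x_i\}$, the matrix $\Phi_2(x)$ depends submersively on $(C_\mu)$. Non-injective matrices have codimension three, so $\Phi_2$ drops rank at only finitely many points of $\C^3$.

Homogenizing in $z$ gives a map $\Ocal(-d_0)^a\to\Ocal^{a+2}$ on $\C\times\PP^2$. On $\C\times\ell_\infty$ it is independent of $s$. There each of its two blocks is the pullback, under $[z_1^{d_0}:z_2^{d_0}]$, of the first map in
$$
0\to\Ocal(-1)^b\to\Ocal^{b+1}\to\Ocal(b)\to0 .
$$
So the cokernel, twisted by $\Ocal(-bd_0)$, is a flat family of framed torsion-free sheaves over $\C$. Almost all of them are locally free, but not all, so $k\geq1$. Let $\gamma_0$ be the composite of the classifying map with $\pi$.
\end{proof}

The sheaf $\Fcal_{\gamma_0}$ may have further singular points outside $\overline B$. We add them to the list $x_1,\dots,x_r$, with balls $B_i$ disjoint from $B$ and from each other, and with $j_i=q_i=0$ and $m_i=c_i$.

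\subsection{A finite-dimensional space of discs}
Embed $M_0$ in an affine space. Choose a linear map $u$ from this space to $\C^n$ whose restriction to $M^\circ$ is \'etale at some point of the image of $\gamma_0$. Define a holomorphic function $J$ on $M$ by
$$
(u\pi)^*(du_1\wedge\dots\wedge du_n)=J\,\Omega .
$$
Choose a regular function $g$ on $M_0$ which vanishes on $M_0\setminus M^\circ$ but not identically along $\gamma_0$. After replacing $g$ by a power, we may assume that it annihilates $\sExt^1(\Ucal,\Ucal)$.

Let $D$ be a large disc such that $D\times\C^2$ contains $\overline B$ and all the $\overline{B_i}$. We may assume that $J\tilde\gamma_0$ and $g\gamma_0$ have no zeros on a thin closed annulus $A$ with outer boundary $\partial D$. Let $e$ and $e'$ be their numbers of zeros in $D$. Set
$$
P=u\gamma_0+\{\text{polynomial maps }\C\to\C^n\text{ of degree}\le e+e'\},\qquad N=\dim P-e.
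$$

The map $u$ is \'etale along $\gamma_0(A)$. So each $U$ in a small ball $P'\subset P$ around $u\gamma_0$ has a unique lift $A\to M^\circ$ close to $\gamma_0$, depending holomorphically on $U$. Let $\Acal\subset P'$ be the set of those $U$ whose lift extends holomorphically over $D$. It is the common zero set of the negative Laurent coefficients of the lift, so it is a closed analytic subset of $P'$.

We identify a point of $\Acal$ with the extended map $\gamma:\overline D\to M_0$. By Cauchy's formula, $\gamma(s)$ is holomorphic in $(\gamma,s)$. For $P'$ small, the argument principle shows that $J\tilde\gamma$ has $e$ zeros and $g\gamma$ has $e'$ zeros, for every $\gamma\in\Acal$. None of these zeros lies in $A$.

The set
$$
I=\{(\gamma,x)\in\Acal\times D\times\C^2:\ \Fcal_\gamma\text{ is singular at }x\}
$$
is closed and analytic. Indeed, the set of $(\xi,p)\in M_0\times\C^2$ with $p$ in the cycle of $\xi$ is the image of the singular locus of $\Ucal$ under the proper map $\pi\times\id$. The projection $I\to\Acal$ is finite. This is because $s$ is a zero of $g\gamma$ and $p_1,p_2$ are eigenvalues of $T_1,T_2$, whose characteristic polynomials are defined on $M_0$. After shrinking $P'$, we have $I=\bigsqcup_iI^i$, where $x\in\frac12B_i$ on $I^i$.

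Fix $\gamma\in\Acal$. Let $s_\nu$ be the points where $J\tilde\gamma$ or $g\gamma$ vanishes, and let $D_\nu\Subset D\setminus A$ be small discs around them with disjoint closures.

\begin{defi}
A \emph{chart} for $\gamma$ at $s_\nu$ consists of an open set $W_\nu\subset\C^n$ and holomorphic maps $\phi_\nu:W_\nu\to M_0$ and $\sigma_\nu:\overline{D_\nu}\to W_\nu$ with $\phi_\nu\sigma_\nu=\gamma$. We require that the form $\phi_\nu^*\Omega$ on $\phi_\nu^{-1}(M^\circ)$ extend to a nowhere vanishing holomorphic form on $W_\nu$. The chart is \emph{standard} if $W_\nu$ is a coordinate neighborhood of $\tilde\gamma(s_\nu)$ in $M$ and $\phi_\nu=\pi$.
\end{defi}

\begin{lem}\label{manifold}
Choose a chart at each $s_\nu$. Consider the tuples $(\eta,(\sigma^\eta_\nu)_\nu)$ uniformly close to $(\gamma,(\sigma_\nu)_\nu)$ such that $\eta\in\Acal$ and $\phi_\nu\sigma_\nu^\eta=\eta|_{D_\nu}$. They form a complex manifold $\Ncal$ of dimension $N$, embedded in $P$ by $\eta$. If $b_\nu\geq0$ and $\sum b_\nu\le e'$, then
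$$
\eta\longmapsto\bigl(\sigma^\eta_\nu\bmod(s-s_\nu)^{b_\nu}\bigr)_\nu
$$
is a submersion at $\gamma$.
\end{lem}

\begin{proof}
Let $\mathcal B_\nu$ be the Banach space of continuous maps $\overline{D_\nu}\to\C^n$ which are holomorphic inside. Near $(u\gamma,(\sigma_\nu))$, define a holomorphic map
$$
\Upsilon:P\times\prod\mathcal B_\nu\to\prod\mathcal B_\nu,\qquad
\Upsilon(U,(\sigma'_\nu))=(u\phi_\nu\sigma'_\nu-U|_{D_\nu})_\nu .
$$
Each of our tuples gives a zero of $\Upsilon$. Conversely, take a zero close to the base point. On $\overline D\setminus\bigcup D_\nu$ the disc $\gamma$ lies in the \'etale locus of $u|_{M^\circ}$, so $U$ has a unique lift there close to $\gamma$. By uniqueness this lift agrees with $\phi_\nu\sigma'_\nu$ on $\partial D_\nu$. The pieces glue to an element of $\Acal$. Thus $\Ncal=\Upsilon^{-1}(0)$.

The differential of $\Upsilon$ at the base point is
$$
(\dot U,(\dot\sigma_\nu))\mapsto(G_\nu\dot\sigma_\nu-\dot U)_\nu,\qquad G_\nu=d(u\phi_\nu)\circ\sigma_\nu .
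$$
By the condition on $\phi_\nu^*\Omega$, the function $\det G_\nu$ is a unit times $J\tilde\gamma$. Let $e_\nu$ be its order at $s_\nu$, so that $\sum e_\nu=e$. Multiplication by $G_\nu$ is injective on $\mathcal B_\nu$. Its image has codimension $e_\nu$ and contains $(s-s_\nu)^{e_\nu}\mathcal B_\nu$.

Given $w_\nu,v_\nu\in\mathcal B_\nu$, Hermite interpolation provides a polynomial $\dot U$ of degree at most $e+e'$ with
$$
\dot U\equiv G_\nu v_\nu-w_\nu\pmod{(s-s_\nu)^{e_\nu+b_\nu}}\qquad\text{for all }\nu.
$$
Then $G_\nu\dot\sigma_\nu-\dot U=w_\nu$ has a solution with $\dot\sigma_\nu\equiv v_\nu$ modulo $(s-s_\nu)^{b_\nu}$. So $d\Upsilon$ is surjective and, taking $w_\nu=0$, its kernel surjects onto the jets.

The kernel of $d\Upsilon$ projects isomorphically onto the kernel of the surjection $TP\to\bigoplus\operatorname{coker}G_\nu$. It therefore has dimension $\dim P-e=N$. The implicit function theorem completes the proof.
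\end{proof}

Write $\Ncal_\gamma$ for the manifold obtained from standard charts. On it the lifts $\tilde\eta$ vary holomorphically, so the sheaves $\Fcal_\eta$ form a flat family.

Let $\widetilde\Acal$ be the set $\Acal$ with the topology of uniform convergence of the lifts $\tilde\gamma$. This space is second countable, being a subspace of $C(\overline D,M)$. Every neighborhood of $\gamma$ in $\Ncal_\gamma$ is a neighborhood of $\gamma$ in $\widetilde\Acal$. So countably many $\Ncal_\gamma$ cover $\Acal$. Since one passes through every point, \emph{$\Acal$ has pure dimension $N$}. Closures below are taken in the ordinary topology of $\Acal$, not in that of $\widetilde\Acal$.

\begin{lem}\label{versal}
The Kodaira--Spencer map $T_\gamma\Ncal_\gamma\to\bigoplus_x\Ext^1(\Fcal_{\gamma,x},\Fcal_{\gamma,x})$ is surjective.
\end{lem}

\begin{proof}
Let $\mathcal T_\nu$ be the sum of the terms with $x$ lying over $s_\nu$. It is a finite $\Ocal_{D,s_\nu}$-module annihilated by $g\gamma$. Differentiating a presentation of $\Ucal$ gives an $\Ocal_{D,s_\nu}$-linear map $(\tilde\gamma^*TM)_{s_\nu}\to\mathcal T_\nu$. Modulo $s-s_\nu$ this is the map \eqref{KS} for $E=\tilde\gamma(s_\nu)$, so it is surjective by Nakayama's lemma. It factors through jets modulo $(s-s_\nu)^{b_\nu}$, where $b_\nu$ is the order of $g\gamma$ at $s_\nu$. Since $\sum b_\nu=e'$, Lemma \ref{manifold} applies.
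\end{proof}

\begin{lem}\label{codim}
The set of $\gamma\in\Acal$ for which $\Fcal_\gamma$ has a non-simple singular point has dimension at most $N-1$. The set for which it has a non-curvilinear singular point has dimension at most $N-4$.
\end{lem}

\begin{proof}
To a singular point we attach the number $a$ in a minimal presentation. If $a=1$, we also attach the corank $\kappa$ of the Jacobian matrix of the three entries. The point is simple if $a=1$ and $\kappa=0$, and curvilinear if $a=1$ and $\kappa\le1$. By second countability, it suffices to estimate, near each $(\gamma,x)\in I$, the locus in $\Ncal_\gamma\times\C^3$ where these invariants are the same as at $(\gamma,x)$.

Near $(\gamma,x)$ the family has a presentation $\Phi(\eta,y)$ with $\Phi(\gamma,x)=0$. The locus with the same $a$ is $\{\Phi=0\}$. Evaluation at $x$ maps $\Ext^1(\Fcal_{\gamma,x},\Fcal_{\gamma,x})$ onto the space of constant matrices, so $\Phi$ is a submersion by Lemma \ref{versal}. Hence $\{\Phi=0\}$ has dimension $N+3-a(a+2)$. This is at most $N-5$ for $a\geq2$.

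Suppose $a=1$, and let $\mathfrak b\subset\Ocal_x$ be the ideal generated by the entries of $\Phi(\gamma,\cdot)$. Then $\Ext^1(\Fcal_{\gamma,x},\Fcal_{\gamma,x})=(\Ocal_x/\mathfrak b)^3$. Let $K$ and $Q$ be the kernel and cokernel of $d_y\Phi(\gamma,x)$. Elements of $\mathfrak b$ vanish at $x$ and their differentials vanish on $K$. So taking the value and the differential at $x$ gives a surjection
$$
(\Ocal_x/\mathfrak b)^3\to\C^3\oplus\Hom(K,Q).
$$
The space $\Hom(K,Q)$ is the normal space to the manifold of $3\times3$ matrices of corank $\kappa$. By Lemma \ref{versal}, the map $(\Phi,d_y\Phi)$ is therefore transverse to $\{0\}\times\{\text{corank }\kappa\}$. The locus in question has dimension $N+3-(3+\kappa^2)=N-\kappa^2$. Both assertions follow.
\end{proof}

For $\bm=(m_1,\dots,m_r)$, let $Z_\bm\subset\Acal$ be the set of $\gamma$ such that all singular points of $\Fcal_\gamma$ are simple and exactly $m_i$ of them lie in $B_i$.

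\begin{lem}\label{components}
The closure $\overline{Z_\bm}$ is a union of irreducible components of $\Acal$. Each of them is contained in $Z_\bm$ apart from a proper analytic subset.
\end{lem}

\begin{proof}
Let $S$ be an irreducible component of $\Acal$. Consider the graph of $(\gamma,s)\mapsto\tilde\gamma(s)$ over $\{g\gamma(s)\ne0\}$. Its closure in $S\times D\times M$ is a proper modification of $S\times D$. The positive-dimensional fibers lie over an analytic set of codimension at least two. That set is contained in $\{g\gamma(s)=0\}$, which is finite over $S$, so it projects to a proper analytic subset of $S$.

Remove from $S$ this subset and the singular locus. Remove also a proper analytic subset outside which the fibers of each $I^i$ have constant cardinality, say $m_i(S)$. What remains is a connected manifold $S^\circ$ on which $\tilde\gamma$ varies holomorphically. By Theorem \ref{chen}(1), $c_3(\Fcal_\gamma|_{B_i})$ is constant on $S^\circ$. By Lemma \ref{codim}, some sheaf over $S^\circ$ has only simple singular points, so the constant is $m_i(S)$. Every singular point contributes at least one to $c_3$, and contributes exactly one only if it is simple. Hence $S^\circ\subset Z_{\bm(S)}$.

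Conversely, let $\gamma\in Z_\bm$. In a flat family a simple singular point persists as one simple singular point, by the implicit function theorem. So $\Ncal_\gamma\subset Z_\bm$ after shrinking. This $N$-dimensional manifold lies in some component $S$ through $\gamma$ and meets $S^\circ$. Therefore $\bm(S)=\bm$.
\end{proof}

\subsection{From discs back to families}
Along a curve in $\Acal$ the lifts $\tilde\gamma$ need not converge. The next lemma shows that one still obtains a family of sheaves, whose central fiber may fail to be reflexive.

\begin{lem}\label{family}
Let $t\mapsto\eta_t$ be a holomorphic map $\Delta\to\Acal$. There is a flat family $\Ecal$ of torsion-free sheaves on $D\times\C^2$ such that:
\begin{itemize}
\item $\Ecal_t\cong\Fcal_{\eta_t}$ for $t\neq0$;
\item $\Ecal_0^{**}\cong\Fcal_{\eta_0}$, and $\Ecal_0$ is locally free wherever $\Fcal_{\eta_0}$ is.
\end{itemize}
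In particular, if $B'$ is a small ball around a singular point $y$ of $\Fcal_{\eta_0}$, then for small $t\ne0$,
\begin{equation}\label{drop}
c_3(\Fcal_{\eta_t}|_{B'})=c_3(\Fcal_{\eta_0},y)-2\ell(\Ecal_0^{**}/\Ecal_0,y).
\end{equation}
\end{lem}

\begin{proof}
The map $(s,t)\mapsto\eta_t(s)$ lifts to a meromorphic map from the smooth surface $D\times\Delta$ to $M$. The lift is holomorphic outside a discrete set $\Sigma$ which misses $A\times\Delta$. After shrinking $\Delta$, the set $\Sigma$ is finite and lies in $\{t=0\}$.

Away from $\Sigma$, pull back the tautological rank-$k$ bundle on $M$ with its ADHM datum. This bundle extends coherently across $\Sigma$, by pushing forward from a sequence of blow-ups which resolves the map. The double dual $V$ of the extension is locally free, since the base is a smooth surface. By Hartogs' theorem, $T_1,T_2,\mathsf i,\mathsf j$ extend to $V$. By continuity, the datum at $(s,t)$ maps to $\eta_t(s)\in M_0$.

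Form the complex \eqref{monad} on $D\times\C^2\times\Delta$, and let $\Ecal$ be the double dual of its middle cohomology. It is flat over $\Delta$, with torsion-free fibers. Over $t\ne0$ the cohomology is the pullback of $\Ucal$, which is already reflexive. So $\Ecal_t\cong\Fcal_{\eta_t}$ there.

Suppose that on the fiber at $(s,p,t)$ either $\alpha$ is not injective or $\beta$ is not surjective. Then $(p_1,p_2,0,0)$ is a subobject or a quotient of the datum at $(s,t)$. It is therefore a summand of the associated closed orbit, so $p$ lies in the cycle of $\eta_t(s)$. Thus, away from the singular points of the sheaves $\Fcal_{\eta_t}$, the cohomology is locally free and commutes with restriction to $t=0$.

It remains to identify $\Ecal_0^{**}$. Let $V'\subset V|_{t=0}$ be the $\Ocal_D$-submodule generated by the image of $\mathsf i$ under $T_1,T_2$. It is locally free, agrees with $V|_{t=0}$ away from $\Sigma$, and carries a stable datum at every point. It thus defines the lift $\tilde\eta_0$. The operators $T_1,T_2$ commute on the finite-length quotient $V|_{t=0}/V'$. The quotient of the complexes \eqref{monad} for $V|_{t=0}$ and $V'$ is the Koszul complex of $T_1-z_1$ and $T_2-z_2$ on this quotient. It is exact outside finitely many points of $D\times\C^2$. So $\Ecal_0$ and $\Fcal_{\eta_0}$ are isomorphic outside a finite set, and $\Ecal_0^{**}\cong\Fcal_{\eta_0}$.

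Formula \eqref{drop} now follows from Theorem \ref{chen}(1).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first cancel pairs of points inside curvilinear singularities.

\begin{lem}\label{curvilinear}
Suppose every singular point $y$ of $\Fcal_\gamma$ is curvilinear, of length $l_y$. Choose integers $n_y$ with $0\le n_y\le l_y$ and $n_y\equiv l_y\pmod2$, and put $m_i=\sum_{y\in B_i}n_y$. Then $\gamma\in\overline{Z_\bm}$.
\end{lem}

\begin{proof}
\emph{Step 1: splitting into simple and double points.}
For $\eta\in\Ncal_\gamma$ near $\gamma$, the three entries of the local presentations cut out a zero-dimensional complete intersection in $\C^3$. Its ideal determines $\Fcal_\eta$ locally. These subschemes form a flat family, so they give a holomorphic map from $\Ncal_\gamma$ to a Hilbert scheme of points.

The Hilbert scheme is smooth at a local complete intersection. Its tangent space is the sum of the spaces $\Hom(\mathfrak b,\Ocal_y/\mathfrak b)=(\Ocal_y/\mathfrak b)^3$, and the differential of our map is the Kodaira--Spencer map. By Lemma \ref{versal}, every nearby subscheme is realized by a nearby $\eta$.

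The scheme $\{y_1=y_2=y_3^{l_y}=0\}$ is a limit of schemes consisting of $n_y$ reduced points and $(l_y-n_y)/2$ points of length two. After a general linear transformation close to the identity, all these points have different $s$-coordinates, and no length-two point is contained in a plane $s=\mathrm{const}$. Since $\overline{Z_\bm}$ is closed, we may assume that the singular scheme of $\Fcal_\gamma$ already has this form, with $m_i$ simple points in $B_i$.

\emph{Step 2: a new chart at each double point.}
Let $(s_\nu,p)$ be a point of length two. Its ideal has the form $(z_1-a_1(s),\,z_2-a_2(s),\,(s-s_\nu)^2)$. So $E=\tilde\gamma(s_\nu)$ is singular only at $p$, and $E_p\cong\mathfrak m_p\oplus\Ocal_p$. Thus (M3) applies at $\gamma(s_\nu)$. Let $\phi_\nu$ be the quotient map from a neighborhood of $0$ in $\C^{n-2}\times\C^2$ to $M_0$. It is an unramified double cover over $M^\circ$, and $R=\phi_\nu^{-1}(M_0\setminus M^\circ)$ is a submanifold of codimension two. Hence $\phi_\nu^*\Omega$ extends across $R$ without zeros.

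By the implicit function theorem and row operations, $\Ucal$ has a presentation $(z_1-\theta_1,z_2-\theta_2,\varepsilon)^T$ near $(E,p)$, where $\theta_1,\theta_2,\varepsilon$ are functions on $M$. The surjectivity of \eqref{KS} gives $d\varepsilon\ne0$. Near $E$ we have $M^\circ=\{\varepsilon\ne0\}$, whose local fundamental group is $\Z$. The function $\varepsilon\tilde\gamma$ vanishes at $s_\nu$ to order $c_3(\Fcal_\gamma,(s_\nu,p))=2$.

A small loop around $s_\nu$ therefore maps to twice a generator, and has trivial monodromy in the double cover. So $\gamma$ lifts through $\phi_\nu$ on a punctured disc. As $\phi_\nu$ is finite, the lift extends to a map $\sigma_\nu$ on the whole disc. This is a chart for $\gamma$ at $s_\nu$.

\emph{Step 3: removing the double points.}
Apply Lemma \ref{manifold} with these charts at the double points and standard charts at the other $s_\nu$. Take $b_\nu=1$ at the double points and $b_\nu=0$ elsewhere. At each double point, the map $(\eta,s)\mapsto\sigma_\nu^\eta(s)$ is then a submersion near $(\gamma,s_\nu)$. The inverse image of $R$ in $\Ncal\times D_\nu$ has dimension $N+1-2=N-1$ there. For $\eta$ close to $\gamma$, the disc $\sigma_\nu^\eta$ can meet $R$ only near $s_\nu$. So there are $\eta\in\Ncal$ arbitrarily close to $\gamma$ with $\eta(D_\nu)\subset M^\circ$ for every double point.

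Over the other discs $D_\nu$ the lifts $\tilde\eta$ vary holomorphically. There the simple points persist and no new singular points appear. Outside the $D_\nu$ the disc $\eta$ stays in $M^\circ$. Thus $\eta\in Z_\bm$.
\end{proof}

The following proposition is the heart of the proof. It makes no assumption on the singularities of $\Fcal_{\gamma_0}$. We write $\mathbf e_i$ for the $i$-th unit vector.

\begin{prop}\label{descent}
If $\gamma_0\in\overline{Z_\bm}$ and $m_i\geq2$, then $\gamma_0\in\overline{Z_{\bm-2\mathbf e_i}}$.
\end{prop}

\begin{proof}
By Lemma \ref{components}, $\gamma_0$ lies on an $N$-dimensional irreducible component $S$ which is contained in $Z_\bm$ apart from a proper analytic subset. Consider
$$
\{(\gamma,y,y'):\ \gamma\in S,\ (\gamma,y)\in I^i,\ (\gamma,y')\in I^i\}.
$$
This analytic set is finite over $S$. Since $m_i\geq2$, it has an irreducible component $Y$ which surjects onto $S$ and is not contained in $\{y=y'\}$. We have $\dim Y=N$. The only point of $I^i$ over $\gamma_0$ is $(\gamma_0,x_i)$, so $(\gamma_0,x_i,x_i)\in Y$.

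The collision locus $Y\cap\{y=y'\}$ contains this point and is defined in $Y$ by three equations. So it has dimension at least $N-3$ there. It is finite over $S$, so its image contains submanifolds of dimension at least $N-3$ arbitrarily close to $\gamma_0$. By Lemma \ref{codim}, there are points $(\gamma,y_0,y_0)\in Y$, with $\gamma$ arbitrarily close to $\gamma_0$, such that all singular points of $\Fcal_\gamma$ are curvilinear. It suffices to prove that every such $\gamma$ lies in $\overline{Z_{\bm-2\mathbf e_i}}$.

Since $Y$ is irreducible, the curve selection lemma gives a holomorphic curve $(\eta_t,y_t,y_t')$ in $Y$ through $(\gamma,y_0,y_0)$ with $\eta_t\in Z_\bm$ and $y_t\ne y_t'$ for $t\ne0$. For each singular point $y$ of $\Fcal_\gamma$, let $n_y$ be the number of singular points of $\Fcal_{\eta_t}$ which tend to $y$. Then $\sum_{y\in B_j}n_y=m_j$ for all $j$. By \eqref{drop},
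$$
n_y\le l_y,\qquad n_y\equiv l_y\pmod2 .
$$
Both $y_t$ and $y_t'$ tend to $y_0\in B_i$, so $n_{y_0}\geq2$. Now apply Lemma \ref{curvilinear} with $n_{y_0}$ replaced by $n_{y_0}-2$ and the other $n_y$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a point deformation of the given type exists. Theorem \ref{chen}(1) on $B_i$ gives $c_i-2j_i=m_i-2q_i$. The sheaves $\Ecal_t^{**}/\Ecal_t$ and $\sExt^2(\Ecal_t,\Ocal)$ have the same length at each point \cite[Lemma 2.11]{Chen26b}. The family has local free resolutions of length two, so $\sExt^2(\Ecal_t,\Ocal)$ is the restriction of $\sExt^2(\Ecal,\Ocal)$. Its length on $B_i$ is therefore upper semicontinuous in $t$, and $q_i\le j_i$.

Conversely, assume \eqref{cond}. Then $m_i=c_i-2(j_i-q_i)$, so $0\le m_i\le c_i$ and $m_i\equiv c_i\pmod2$.

On $\Ncal_{\gamma_0}$ we have $c_3(\Fcal_\eta|_{B_i})=c_i$ by Theorem \ref{chen}(1). By Lemma \ref{codim}, a dense set of these sheaves have only simple singular points. So $\gamma_0\in\overline{Z_{(c_1,\dots,c_r)}}$. Repeated use of Proposition \ref{descent} gives $\gamma_0\in\overline{Z_\bm}$.

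By Lemma \ref{components} and curve selection, there is a holomorphic curve $\eta_t$ in $\Acal$ with $\eta_0=\gamma_0$ and $\eta_t\in Z_\bm$ for $t\ne0$. Restrict the family of Lemma \ref{family} to $B\times\Delta$. By Lemma \ref{compactify} and \eqref{drop}, it is a point deformation of $\Fcal$ of type $(j_i-q_i,0,m_i)_i$. Its fibers for $t\ne0$ have only simple singular points.

Finally, let $\Gcal$ be any point deformation. Its restriction to $\{x_i\}\times\Delta$ is a coherent sheaf of positive rank on a disc, so it surjects onto $\Ocal_\Delta$. The kernel of $\Gcal\to\Ocal_{\{x_i\}\times\Delta}$ is a family whose fibers have colength one in those of $\Gcal$. This operation raises $j_i$ and $q_i$ by one and leaves the double duals of the fibers unchanged. Performing it $q_i$ times for each $i$ gives the required type.
\end{proof}

\section{Approximation of singular Hermitian--Yang--Mills connections}\label{S3}

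\subsection{Main result}
Let $\omega$ be a K\"ahler form on a neighborhood of $\overline B$. Let $x_1,\dots,x_r\in B$, and put $B^*=B\setminus\{x_1,\dots,x_r\}$. Let $(F,H)$ be a Hermitian holomorphic bundle of any rank $\varrho$, defined on a neighborhood of $\overline B$ minus these points. We assume that its curvature $R_H$ satisfies
$$
\Lambda_\omega R_H=0,\qquad\int_B|R_H|^2<\infty .
$$
A nonzero Einstein constant reduces to this case after multiplying $H$ by the exponential of a multiple of a K\"ahler potential. By Bando and Siu \cite[Theorem 2]{BandoSiu}, $F$ extends to a reflexive sheaf $\Fcal$, and local holomorphic sections of $\Fcal$ have locally bounded $H$-norm. The same holds for $(\det F)^*$.

\begin{thm}\label{HYM}
The following are equivalent.
\begin{enumerate}
\item There are smooth HYM connections on Hermitian bundles over $B$ which, after unitary identifications over $B^*$, converge in $C^\infty_{\mathrm{loc}}(B^*)$ to the Chern connection of $H$.
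\item $F$ is topologically trivial on a small sphere around every $x_i$.
\item Either $\varrho\ne2$, or $\varrho=2$ and every $c_3(\Fcal,x_i)$ is even.
\end{enumerate}
When these conditions hold, the connections in \textup{(1)} can be chosen so that their curvatures converge in $L^2_{\mathrm{loc}}(B)$.
\end{thm}

\begin{rmk}
The obstruction in rank two is \cite[Corollary 3.6]{Chen26b}, and the new implication is (3)$\Rightarrow$(1). The theorem concerns connections on a ball. We do not claim that the approximation can be carried out on a given compact threefold.
\end{rmk}

\subsection{Proof of Theorem \ref{HYM}}
Every bundle on $B$ is trivial, so (1) implies (2). Theorem \ref{chen}(2) shows that (2) implies (3). For the remaining implication we first produce a smoothing.

\begin{lem}\label{anyrank}
Assume \textup{(3)}. On a neighborhood of $\overline B$ there is a family $\Ecal$, locally free away from the points $(x_i,0)$, whose central fiber is torsion-free with double dual $\Fcal$.
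\end{lem}

\begin{proof}
For $\varrho=1$ the sheaf $\Fcal$ is locally free, and we take the constant family. For $\varrho=2$ we apply Corollary \ref{smooth} on a slightly larger ball.

For $\varrho\geq3$, write $\Fcal$ as the cokernel of an injective map $\Phi:\Ocal^a\to\Ocal^{a+\varrho}$. Non-injective matrices have codimension $\varrho+1\geq4$. So the set of pairs $(x,C)$ with $\Phi(x)+C$ non-injective has smaller dimension than the space of constant matrices $C$. It is finite over a neighborhood of $C=0$, so its image is a proper analytic germ. A general line $t\mapsto tC$ meets this germ only at $t=0$. Take $\Ecal=\operatorname{coker}(\Phi+tC)$.
\end{proof}

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)}]
Take $\Ecal$ as in Lemma \ref{anyrank}. Extend $H$ to a smooth family of metrics $H'_t$ on $\Ecal_t$ over $\overline B\setminus\{x_i\}$, with $H_0'=H$. For $t\ne0$, Donaldson's theorem \cite[Theorem 1]{Don92} gives a smooth metric $H_t$ on $\Ecal_t$ over $\overline B$ with $\Lambda_\omega R_{H_t}=0$ and $H_t=H_t'$ on $\partial B$. We show that $H_t$ converges to $H$.

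For two metrics on the same holomorphic bundle, put
$$
\tau(H_1,H_2)=\log\frac{\tr(H_1^{-1}H_2)+\tr(H_2^{-1}H_1)}{2\varrho}\ \geq0 .
$$
This vanishes only where $H_1=H_2$, and it satisfies the triangle inequality up to an additive constant. Let $L=\sqrt{-1}\Lambda_\omega\partial\bar\partial$. We use the standard inequality
\begin{equation}\label{sub}
L\,\tau(H_1,H_2)\geq-C_0\bigl(|\Lambda_\omega R_{H_1}|+|\Lambda_\omega R_{H_2}|\bigr),
\end{equation}
which is \cite[Lemma 3.1(d)]{Simpson} applied to the metrics $H_1\oplus H_2$ and $H_2\oplus H_1$.

\emph{Step 1: a logarithmic bound.}
Choose finitely many sections $v_1,\dots,v_h$ generating $\Ecal$ near $\overline B\times\{0\}$, and trivialize $\det\Ecal$. Let $K_t$ be the quotient metric induced by $\Ocal^h\to\Ecal_t$, and put
$$
\varphi_t=\log\sum_{\mu_1<\dots<\mu_\varrho}|v_{\mu_1}\wedge\dots\wedge v_{\mu_\varrho}|^2 .
$$
Then $\det K_t=e^{-\varphi_t}$. A quotient of a flat bundle has semipositive curvature. So $\sqrt{-1}\Lambda_\omega R_{K_t}$ is a nonnegative endomorphism with trace $L\varphi_t$, and $|\Lambda_\omega R_{K_t}|\le L\varphi_t$.

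By \eqref{sub}, the function $\tau(K_t,H_t)+C_0\varphi_t$ is subharmonic on $B$ for $t\ne0$. Its boundary values are bounded uniformly in $t$. Hence
$$
\tau(K_t,H_t)\le C-C_0\varphi_t .
$$
The Bando--Siu bounds give $H\le CK_0$ and $\det H\geq C^{-1}$. Hence also $\tau(H,K_0)\le C-\varphi_0$.

At $t=0$, the holomorphic functions defining $\varphi_0$ have no common zeros other than the $x_i$. By the Nullstellensatz, $-\varphi_0\le C\log(1/\epsilon)$ on the spheres of small radius $\epsilon$ around these points. On each fixed sphere, $K_t\to K_0$, $\varphi_t\to\varphi_0$ and $H'_t\to H$ uniformly. So on these spheres
$$
\limsup_{t\to0}\ \sup\tau(H_t',H_t)\le C\log(1/\epsilon),
$$
with $C$ independent of $\epsilon$.

\emph{Step 2: convergence.}
Let $B^\epsilon$ be $B$ with the $\epsilon$-balls around the $x_i$ removed. The function $\tau(H'_t,H_t)$ vanishes on $\partial B$. By \eqref{sub} it satisfies $L\tau\geq-o(1)$ on $B^\epsilon$ as $t\to0$, since $\Lambda_\omega R_{H'_t}\to0$ uniformly there.

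Let $G>0$ be the sum of the Dirichlet Green functions of $B$ with poles at the $x_i$. In real dimension six, $G\geq C^{-1}\epsilon^{-4}$ on the small spheres. The maximum principle gives
$$
\tau(H_t',H_t)\le C\epsilon^4\log(1/\epsilon)\,G+o(1)\qquad\text{on }B^\epsilon,\text{ as }t\to0.
$$
Letting $t\to0$ and then $\epsilon\to0$, we find that $\tau(H'_t,H_t)\to0$ locally uniformly on $B^*$.

In local holomorphic frames of $\Ecal$ over $B^*\times\Delta$, the matrices $H_t$ are thus solutions of the HYM equation which converge uniformly to $H$. Such solutions, when bounded above and below, satisfy uniform interior estimates of all orders; see \cite[Proposition 1]{BandoSiu} and \cite[Appendix C]{JW}. So the convergence is smooth.

Identify the bundles $\Ecal_t|_{B^*}$ with $F$, smoothly in $t$ and by the identity at $t=0$. Correct these identifications by $(H^{-1}H_t)^{1/2}$ to make them unitary. This proves (1).

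\emph{Step 3: no loss of energy.}
For a HYM connection with $\Lambda_\omega R=0$, the energy density is a constant multiple of $\tr(R\wedge R)\wedge\omega$. Near $x_i$, write $\omega=d\lambda$ with $\lambda=O(|x-x_i|)$. Stokes' theorem and Step 2 give
$$
\limsup_{t\to0}\int_{|x-x_i|<\epsilon}|R_{H_t}|^2\le C\epsilon\int_{|x-x_i|=\epsilon}|R_H|^2 .
$$
Since $H$ has finite energy, the right side tends to zero along some sequence $\epsilon\to0$. Together with smooth convergence on $B^*$, this gives convergence of the curvatures in $L^2_{\mathrm{loc}}(B)$.
\end{proof}

\end{document}
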